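# Reflectivity of rippled channels: small-amplitude laws and their dependence on the length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study classical particles in a channel with two dephased sinusoidal walls. We prove a small-amplitude formula for the reflectivity that is uniform in the phase and in the length. It passes from the known $a^{3/2}$ law to a cubic law when the walls are in phase. For dephased walls we find the next term, and for equilibrium injection we find the reflectivity of one period exactly. All further periods together add an exponentially small amount, and we obtain the exact asymptotics of the contribution of the second period.

**PACS numbers:** 05.45.-a, 73.23.Ad

## 1. Introduction

In a ballistic conductor the resistance is produced by the boundary, and open billiards are the simplest models of this effect. For a channel with one flat and one sinusoidal wall of amplitude $a$, Luna-Acosta et al. [1] obtained a reflectivity proportional to $a^{3/2}$. Herrera, Mendoza and Tututi [2] considered two sinusoidal walls with a phase difference $r$ and found $R\approx G(r)a^{3/2}$. They also stated that the resistivity is of order $a^2$ for $r=0$. Ref. [3] developed this analysis and proposed an $a^2$ law for wide channels. The same approximation has been applied to heat conduction [4] and to mirror confinement [5].

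These formulas rest on an adiabatic invariant and come without error estimates. Rigorous adiabatic theory for such waveguides exists [6]. However, the boundary between reflected and transmitted particles lies in a chaotic layer, where a particle may turn back after arbitrarily many periods.

In this work we prove two theorems.

- **Theorem 1** gives the reflectivity for every width, uniformly in phase and length. It establishes the $a^{3/2}$ law. For $r=0$, with the injection of [2], it gives $R\sim16\pi^2a^3$.
- **Theorem 2** goes beyond the leading term. It shows that the whole dependence on the length is governed by the factor $\exp[-\pi/(8\sqrt{ab|\sin\pi r|})]$, where $2b$ is the mean width. For the length used in [2] it also gives the prefactor.

Several ideas are borrowed. The flux picture is that of [7]. Our treatment of the separatrices follows Lazutkin and Gelfreich [8]. Their theory has been extended to generalized standard maps [9], but our map also has a velocity-dependent force, so we give the proof. Analytic dependence of a splitting constant on parameters is used in [10], and the Appendix follows an idea of [11]. The separatrix map and the width of its chaotic layer are studied in [12], and a random walk in energy appears in the rate theory of [13]. The only substantial results that we quote are Moser's twist theorem and a formula of Kac.

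## 2. The rippled channel

The walls are
$$y_1=b+a\sin2\pi x,\qquad y_2=-b+a\sin2\pi(x+r),\qquad |r|\le\tfrac12,\tag{1}$$
with $b>0$ fixed and $a\to0$. The channel occupies $\frac12\le x\le\frac12+L$, where $L$ is a positive integer. Its entrance has width $D=2b+a\sin2\pi r$.

Particles enter at an angle $\alpha$ to the axis, with weight
$$\frac{\cos^m\alpha\,dy\,d\alpha}{Z_mD},\qquad Z_1=2,\quad Z_2=\frac\pi2 .$$
The case $m=2$ is the one in [2,3], where sources with density $\cos\alpha$ are weighted by the longitudinal velocity. The case $m=1$ describes an equilibrium reservoir. By *flux* we mean the measure $\cos\alpha\,dy\,d\alpha$, which the dynamics preserves.

The reflectivity $R_m(L)$ is the weight of the particles that do not reach the exit. It is nondecreasing in $L$. Multiple collisions with a wall are allowed, and sets of measure zero are ignored.

In the proofs we multiply lengths by $2\pi$ and put
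$$A=2\pi a,\quad B=2\pi b,\quad\varphi=\pi r,\quad\theta=2\pi x+\varphi .$$
The outward displacements of the upper and lower walls are then $\zeta_u=A\sin(\theta-\varphi)$ and $\zeta_l=-A\sin(\theta+\varphi)$. We also define
$$\beta_c^2=\frac ab\left(2|\sin\pi r|+\sin2\pi r\right),\qquad \nu^2=A|\sin\varphi|+A^2,\qquad h=8\pi\sqrt{ab|\sin\pi r|}.$$

## 3. Poincaré sections

### 3.1 The map

Consider a nearly vertical trajectory. Let $\theta_n$ be its $n$-th collision point and $\zeta_n$ the displacement of the wall there. Let $\beta_n$ be the angle of the next flight from the vertical, positive to the right. Then, exactly,
$$\theta_{n+1}-\theta_n=(2B+\zeta_n+\zeta_{n+1})\tan\beta_n,\qquad \beta_n-\beta_{n-1}=2\arctan\zeta_n'.\tag{2}$$

Let $F$ be the return map to the upper wall. There we use the angle from the normal, $\psi=\beta-\arctan\zeta_u'$, and the momentum $P=4B(\sin\beta-\zeta_u'\cos\beta)$. The map is exact and area preserving in $(\theta,P)$, and area equals $4B$ times flux. Time reversal is $P\to-P$.

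Suppose $\psi=O(\nu)$. Since $\zeta_u+\zeta_l=O(\nu^2)$, the two flights advance $\theta$ by $2B(\psi\pm\zeta_u')+O(\nu^2)$. The change of $\psi$ is
$$\zeta_u'(\theta_0)+2\zeta_l'(\theta_1)+\zeta_u'(\theta_2)+O(A^3)=2(\zeta_u+\zeta_l)'-4B\zeta_u'\zeta_u''+O(\nu^3).$$
Thus $F$ has the form
$$\bar\theta=\theta+4B\psi+O(\nu^2),\qquad\bar\psi=\psi+4A(\sin\varphi+AB\cos\theta)\sin\theta+O(\nu^3).\tag{3}$$
This holds uniformly in $r$, with derivatives in $\theta$ and $\psi/\nu$. To this accuracy $F$ is the time-$4B$ flow of
$$H=\tfrac12\psi^2+\frac AB\sin\varphi\cos\theta+\tfrac12A^2\cos^2\theta .$$

We use Moser's theorem [14] in the following form. Consider an annulus map
$$(t,J)\mapsto(t+\omega+\gamma J+\gamma f_1,\ J+\gamma f_2),\qquad 0<\gamma\le1,$$
under which every essential closed curve meets its image. If $f_1,f_2$ are small enough in a fixed $C^k$ norm, independently of $\gamma$ and $\omega$, then the map has invariant curves $C^1$-close to any given interior level of $J$.

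### 3.2 Invariant cones

Let a graph $\psi(\theta)$ of small height and slope be invariant under $F$. Its trajectories form an upward and a downward family of rays, and each family covers the channel simply. At each point the two rays bound an arc of directions containing the positive $x$ axis. We call this arc the *cone* of the graph.

A free flight cannot cross an edge of the cone, because a particle on the edge moves along a ray. A reflection exchanges the edges and fixes the tangent to the wall. Hence the cone and its complement are invariant for all trajectories, including grazing ones. The same holds for a graph over an interval, in the region covered by its rays.

### 3.3 The separatrices

In the rest of Section 3, $r\ne0$ is fixed. If $r<0$ we shift $\theta$ by $\pi$. With $\varepsilon=1/(4B)$ and $\kappa=\cot\varphi$,
$$\zeta_{u,l}=\tfrac14\varepsilon h^2(\pm\kappa\sin\theta-\cos\theta).$$
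Put $U=h^2e^{i\theta}$ and $V=h^2e^{-i\theta}$, and rewrite (2) in terms of $\beta/\varepsilon$. The increments of $\theta$ and $P$ under $F$ become analytic functions of small $(P,U,V)$ and of $(\varepsilon,\kappa)$ in any bounded part of $\mathbb C^2$. The parameter $h$ does not appear otherwise.

Along an orbit, reversibility makes $\theta(t\pm1)-\theta(t)$ one and the same function of $(\pm P,U,V)$. Its odd part in $P$ is $w=\frac12[\theta(t+1)-\theta(t-1)]\approx P$, which we invert for $P$. Its even part gives an equation equivalent to the map:
$$\delta^2\theta:=\theta(t+1)-2\theta(t)+\theta(t-1)=h^2\sin\theta+N(w^2,U,V).\tag{4}$$
Here $N$ is analytic and vanishes to second order at the origin.

Equation (4) has a saddle $\theta_*=O(h^2)$ with multipliers $e^{\pm\lambda}$, where $\lambda=h+O(h^3)$. Define
$$\sigma=4\arctan e^{\lambda t},\quad\mu=\tfrac12\sigma'=\frac{\lambda}{\cosh\lambda t},\quad\rho=\lambda+|\mu|,\quad Y=\frac\pi{2\lambda}-K,$$
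where $K$ is a large constant. On $|\mathrm{Im}\,t|\le Y$ we have
$$\rho\le C/K,\qquad \mu^{(k)}=O(|\mu|\rho^k),\qquad \lambda^2e^{\pm i\sigma}=O(\rho^2).$$
When we use Cauchy estimates, we shrink domains by a bounded amount without comment.

**Lemma 1.** *Equation (4) has analytic solutions $\theta^\pm=\theta_*+\sigma+u^\pm$ on $|\mathrm{Im}\,t|\le Y$, with $\mathrm{Re}\,t\le20$ for $\theta^-$ and $\mathrm{Re}\,t\ge-20$ for $\theta^+$. They are real for real $t$, and*
$$|u^\pm|\le C|\mu|^2,\qquad|u^\pm(t)-u^\pm(t-1)|\le C|\mu|^2\rho,$$
*with $C$ independent of $K$ and $\lambda$.*

*Proof.* By the symmetry $t\to-t$ of (4), it suffices to treat $\theta^-$. Write (4) as
$$\delta^2u-\frac{\delta^2\mu}{\mu}u=Q(u).$$
Since $\sigma''=\lambda^2\sin\sigma$, Taylor's formula gives $\delta^2\mu/\mu=\lambda^2\cos\sigma+O(\rho^4)$ and $Q(0)=O(\rho^4)$.

For $\lambda\,\mathrm{Re}\,t\ge-1$ we have $\rho\le C|\mu|$. For $\lambda\,\mathrm{Re}\,t\le-1$, $Q(0)$ is an analytic function of $e^{\lambda t}$, with a double zero at the origin by the definitions of $\theta_*$ and $\lambda$. The Schwarz lemma therefore gives $|Q(0)|\le C|\mu|^2\rho^2$ everywhere. On any fixed ball of the norm $\|u\|=\sup|u/\mu^2|$ we also have
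$$|Q(u)-Q(\tilde u)|\le C|\mu|^2\rho^3\|u-\tilde u\| .$$

A right inverse of the linear operator is
$$(\mathcal GQ)(t)=\mu(t)\sum_{j\ge1}\frac1{\mu(t-j)\mu(t-j+1)}\sum_{k\ge j}\mu(t-k)Q(t-k).\tag{5}$$
For $t=x+iy$, $|\mu|$ is comparable to $\lambda/(\sinh\lambda|x|+\cos\lambda y)$. For $x<0$, $|\mu|\rho$ is comparable to the $x$ derivative of this expression. Hence
$$\sum_{k\ge0}(|\mu|\rho)(t-k)\le C|\mu(t)|,\qquad|\mu(t-k)|\le C|\mu(t)|.$$
If $|Q|\le|\mu|^2\rho^2$, the inner sum in (5) is thus $O(|\mu|^3\rho)$ and the outer terms are $O(|\mu|\rho)$, both at $t-j$. So $\mathcal GQ=O(|\mu|^2)$.

It follows that $u\mapsto\mathcal GQ(u)$ is a contraction on a fixed ball, with constant $O(1/K)$. The second estimate holds because the difference of $u/\mu$ at $t$ and $t-1$ is the first outer term of (5). ∎

The orbits $(\theta^\mp,P^\mp)$ are the unstable branch of $\theta_*$ and the stable branch of $\theta_*+2\pi$. For real $t$ they are graphs of slope $O(h)$.

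**The inner limit.** Put $t=\tau+i\pi/2\lambda$ with $\mathrm{Im}\,\tau\le-K$, and let $\lambda\to0$. Then
$$\mu\to-i/\tau,\qquad h^2e^{-i\sigma}\to4/\tau^2,\qquad h^2e^{i\sigma}\to0 .$$
The inner and outer terms of (5) are dominated by $C|\tau-k|^{-5}$ and $C|\tau-j|^{-2}$. So every Picard iterate converges, and so do the fixed points $u^\pm$, locally uniformly.

The limits solve the *inner problem*: equation (4) with $U=0$, $V=4\tau^{-2}e^{-iu}$ and $u=O(\tau^{-2})$. The proof of Lemma 1 applies to this problem directly, also for complex $(\varepsilon,\kappa)$, and its solutions are analytic in these parameters.

**Charts.** Near a branch $(\theta(s),P(s))$ we use the area-preserving coordinates
$$(s,E)\mapsto\big(\theta(s),\ P(s)+E/\theta'(s)\big).$$
We have $\theta'=2\mu(1+O(\rho))$ and $P=O(|\mu|)$. For $|E|\le c|\mu|^2$ with $c$ small, the image under $F$ therefore satisfies $\bar s-s=O(1)$ and $\bar E=O(|\mu|^2)$. At $E=0$ we have $\bar s=s+1$ and $\bar E=0$, and area preservation gives $\partial\bar E/\partial E=1$. Cauchy's estimate in $E$ yields
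$$\bar s=s+1+O(E/\mu^2),\qquad\bar E=E\,[1+O(E/\mu^2)].\tag{6}$$
The two leftward branches and their charts are obtained by time reversal.

**Necks.** A shortest segment between the walls is normal to both, so it is a fixed point of (4). The fixed point near $\pi$ gives a longer segment, so the shortest one is the saddle. We call it a *neck* and denote its length in the units of (1) by $d$.

Let $\Sigma_j$ be the widest vertical section between necks $j$ and $j+1$. The entrance lies strictly between $\Sigma_0$ and neck 1. The exit lies strictly between $\Sigma_L$ and neck $L+1$.

The stable branch defines a cone $\mathcal C^+$ between each $\Sigma_j$ and the next neck. The unstable branch defines a cone $\mathcal C^-$ between each neck and the next $\Sigma_j$. On a neck, both cones consist of all directions that cross it to the right. On $\Sigma_j$ and on the entrance they point strictly to the right, because there $\psi\asymp h\gg A$.

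By invariance of the cones and Poincaré recurrence, the flow gives flux-preserving bijections
$$\mathcal C^+\text{ on }\Sigma_{j-1}\ \longrightarrow\ \text{rightward crossings of neck }j\ \longrightarrow\ \mathcal C^-\text{ on }\Sigma_j.\tag{7}$$
For $j=1$ the entrance may replace $\Sigma_0$.

The rightward crossings of $\Sigma_j$ near the edge of a cone form an annulus, namely a neighborhood of the branch modulo $F$. For exponentially small $E$, (6) shows that an exponentially small smooth correction of the chart makes $(s\bmod1,E)$ coordinates on this annulus. The cone is the side $E>0$.

### 3.4 The splitting

For $|\mathrm{Re}\,t|\le15$, define $s(t)=t+O(\mu)$ by $\theta^+(s(t))=\theta^-(t)$, and put
$$\Delta(t)=(\theta^+)'(s(t))\,\big[P^-(t)-P^+(s(t))\big].$$
The point $(t,E)$ of the unstable chart is the point $(s(t),\ \Delta(t)+E/s'(t))$ of the stable chart. Let $\Delta_0(\tau)$ be the same function for the inner problem.

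**Lemma 2.** *The limit $\Theta(\varepsilon,\kappa)=\lim_{\mathrm{Im}\,\tau\to-\infty}e^{2\pi i\tau}\Delta_0(\tau)$ exists and is an entire function on $\mathbb C^2$. For complex $|t|\le5$,*
$$\Delta(t)=e^{-\pi^2/\lambda}\big[\Theta e^{-2\pi it}+\bar\Theta e^{2\pi it}+o(1)\big],\qquad s(t)=t+\mathrm{const}+O(e^{-1/\lambda}).$$

*Proof.* On the strip considered, $\rho\asymp|\mu|$. Lemma 1 gives $w^-(t)-w^+(s(t))=O(\mu^3)$, and hence $\Delta=O(\mu^4)$. By (6),
$$\Delta(t+1)=e^{k(t)}\Delta(t),\qquad k=O(\mu^2).$$

For a vertical segment $\ell$ spanning the strip, set
$$g(t)=\frac1{2i}\int_\ell k(z)\cot\pi(z-t)\,dz\tag{8}$$
just to the right of $\ell$, and continue $g$ analytically. The residue theorem gives $g(t+1)-g(t)=k(t)$. Away from the ends of $\ell$,
$$|g|\le C\Big(\sup|k|+\int_\ell|k|\,|dz|\Big)=O(1/K).$$
Therefore $\Phi=e^{-g}\Delta$ is bounded and 1-periodic. Its Fourier coefficients satisfy $|\Phi_n|\le Ce^{-2\pi|n|Y}$.

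For the inner problem we take $\ell$ half-infinite. Then $g$ has a limit and $\Phi\to0$ as $\mathrm{Im}\,\tau\to-\infty$, so $\Theta$ exists. The function $e^{2\pi i\tau}\Delta_0$ is bounded locally uniformly in the parameters, so $\Theta$ is entire.

Now compute $\Phi_{-1}$ on the line $\mathrm{Im}\,\tau=-K$. Letting $\lambda\to0$ and then $K\to\infty$ gives $e^{\pi^2/\lambda}\Phi_{-1}\to\Theta$. The coefficient $\Phi_1$ is treated by conjugation, and those with $|n|\ge2$ are negligible for bounded $t$.

By (7), the cones $\mathcal C^\pm$ on $\Sigma_j$ carry equal flux. So $\Delta$ has a real zero $t_0$, and $\int_{t_0}^{t_0+1}\Delta\,s'\,dt=0$. The zero gives $\Phi_0=O(e^{-2\pi Y})$. The integral then gives $e^{\pi^2/\lambda}\Phi_0\to0$ in the same double limit. This proves the formula for $\Delta$.

On $|\mathrm{Im}\,t|\le Y/2$ we now have $\Delta=O(e^{-\pi Y})$. By (6), $s(t+1)-s(t)-1=O(\lambda^{-2}e^{-\pi Y})$ there. Apply (8) to this function. It shows that $s(t)-t$ is a bounded periodic function plus $O(\lambda^{-3}e^{-\pi Y})$. The nonconstant Fourier terms of the periodic function are $O(e^{-\pi Y})$ for bounded $t$, which proves the formula for $s$. ∎

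The Appendix shows that $\Theta(0,i)\neq0$. Hence $\Theta(1/(8\pi b),\cot\pi r)$ vanishes only on a closed set of measure zero in the $(b,r)$ plane.

### 3.5 Passage near a neck

**Lemma 3.** *Let a particle have coordinates $(s,E)$ on an incoming branch, with $s$ bounded and $0<|E|\le e^{-1/\lambda}$. It passes the neck if $E>0$ and turns back if $E<0$. On the outgoing branch, at the next section $\Sigma_j$, it has*
$$E'=E\,[1+O(|E|^{1/10})],\qquad s'=s+\lambda^{-1}\log|E|+\mathrm{const}+O(|E|^{1/10})\pmod1 .$$
*The constant depends on $\lambda$ and on the branches. The error bounds also hold for any fixed number of derivatives in $s$ and $\log|E|$.*

*Proof.* Since $1/\lambda\le|\log|E||$, powers of $\lambda$ and the number of iterations cost only an arbitrarily small power of $|E|$. We omit these factors.

First iterate (6) until $|\mu|\approx|E|^{2/5}$. The relative error in $E$ and the absolute error in $s$ are $O(|E|^{1/5})$.

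Next take linear area-preserving coordinates $(\xi,\eta)$ at the saddle in which $DF=\mathrm{diag}(e^\lambda,e^{-\lambda})$. The incoming branch is $(0,c_+e^{-\lambda s})+O(\mu^2)$. The definition of the chart then gives $\eta=c_+e^{-\lambda s}$ and $\lambda\xi\eta=E$, with relative errors $O(|E|^{1/5})$.

Continue until $|\xi|\approx|E|^{2/5}$. During this stage $|\xi|$ and $|\eta|$ lie between $|E|^{3/5}$ and $|E|^{2/5}$. The nonlinear terms are $O(|E|^{4/5})$, so they again cause relative errors $O(|E|^{1/5})$.

The sign of $\xi\eta$ selects the outgoing branch, in whose chart $\xi=c_-e^{\lambda s'}$ and $E'=\lambda\xi\eta$ to the same accuracy. Iterating (6) along this branch gives the formulas. All the estimates persist under complex changes of $s$ by $O(1)$ and of $\log E$ by $O(\lambda)$, so Cauchy's estimate controls the derivatives. ∎

Put $X=Ee^{\pi^2/\lambda}$ and $c=2|\Theta|$. Lemmas 2 and 3 give the map between successive crossings of the sections $\Sigma_j$, in outgoing charts:
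$$\bar X=X+c\cos(2\pi t+\omega)+o(1),\qquad\bar t=t+\lambda^{-1}\log|\bar X|+\omega'+o(1).\tag{9}$$
The errors are small with their derivatives in $t$ and $X$, provided that $|X|=O(1/\lambda)$ and $|\bar X|$ is bounded below. The phases $\omega,\omega'$ depend on $\lambda$ and on the branches. The particle turns back exactly when $\bar X<0$.

## 4. Transport properties for small amplitudes

### 4.1 A law uniform in phase and length

We write $z_+=\max(z,0)$.

**Theorem 1.** *As $a\to0$, uniformly in $r$ and $L\ge1$,*
$$R_2=\frac4{3\pi}\beta_c^3+\frac{2A}\pi\Big[2A\beta_c+(A-\beta_c)_+^2\Big]+o(\nu^3),\qquad R_1=\frac{\beta_c^2+A^2}2+o(\nu^2).$$

*Proof.* By compactness it suffices to treat sequences along which the coefficients of $H/\nu^2$ converge. Above the separatrix of $H$ the frequency increases strictly with the energy. In action-angle variables, (3) therefore satisfies Moser's hypotheses with $\gamma\asymp\nu$, and there are invariant curves near every such level.

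Take one of these curves with $\psi>2\nu$. Its cone points strictly to the right everywhere, so all particles in it are transmitted. Only angles $\beta=O(\nu)$ from the vertical remain.

At the entrance $\zeta_u'=-A$, and the separatrix has $\psi=\beta_c+o(\nu)$. Up to $o(\nu)$, an entering particle has $\psi=\beta-A$ if it moves upward and $\psi=\beta+A$ if it moves downward. Outside a set of $\beta/\nu$ of arbitrarily small measure, there are two cases.

*Case $\psi<\beta_c$.* The flow of $H$ carries the particle to the left of the entrance in a bounded scaled time, before it has advanced one period. By (3) the billiard does the same, so the particle is reflected.

*Case $\psi>\beta_c$.* The orbit stays between invariant curves on which $\psi\asymp\nu$ is positive. Its collision points on each wall then move to the right forever. It can be lost only by recrossing the entrance in its second flight.

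That flight points to the right for a particle entering downward. For a particle entering upward at depth $2Bp$, with $0<p<1$, the first two flights advance it by $2Bp\beta$ and $2B(\beta-2A)$. It is lost when $p<(2A-\beta)/\beta$.

Adding the contributions gives
$$Z_mR_m=\frac{(\beta_c+A)^{m+1}+(\beta_c-A)_+^{m+1}}{m+1}+\int_{\beta_c+A}^\infty\beta^{m-1}(2A-\beta)_+\,d\beta+o(\nu^{m+1}).$$
Evaluating this for $m=1,2$ proves the theorem. ∎

For fixed $r\ne0$ we recover $R_2\sim G(r)a^{3/2}$, with
$$G(r)=\frac4{3\pi}\left(\frac{2|\sin\pi r|+\sin2\pi r}b\right)^{3/2}.$$
For walls in phase, $R_2\sim16\pi^2a^3$ and $R_1\sim2\pi^2a^2$. For both kinds of injection, the phase that maximizes the reflectivity tends to $1/3$.

### 4.2 Higher orders and dependence on the length

Put $R_*=1-d/D$. Minimizing the length of a chord near the narrowest section gives
$$R_*=\frac{a(2|\sin\pi r|+\sin2\pi r)}{2b+a\sin2\pi r}+2\pi^2a^2\cos^2\pi r+O(a^3).$$

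**Theorem 2.** *Fix $b>0$ and $r\ne0$. For all small $a$ the following hold.*

*(i) $R_1(1)=R_*$ exactly, and*
$$R_2(1)=\frac4{3\pi}(2R_*)^{3/2}\left[1-\frac{3R_*}{20}+\frac{\pi^2a^2}{R_*}\big(1+\cos2\pi r+\cos^22\pi r\big)+O(a^{3/2})\right].$$

*(ii) With $C$ independent of $a$ and $L$,*
$$0\le R_m(L)-R_m(1)\le C\,a^{m/2-1}e^{-\pi^2/h}.$$

*(iii) With $\Theta=\Theta(1/(8\pi b),\cot\pi r)$ and $J_0$ the Bessel function,*
$$R_m(2)-R_m(1)=\beta_c^{m-1}\left[\frac{|\Theta|\,I}{16\pi^3b^2Z_m}+o(1)\right]e^{-\pi^2/h},\qquad I=\int_0^\infty\log\frac2{1+J_0(k)}\,\frac{dk}{k^2}>0.$$

*The constant $\Theta$ is nonzero outside a closed null set of $(b,r)$. Off that set, the exponent in (ii) is sharp for every $L\ge2$.*

*Proof of (i).* A particle entering outside $\mathcal C^+$ cannot cross neck 1. A particle entering inside $\mathcal C^+$ reaches $\Sigma_1$ in $\mathcal C^-$, by (7). There it is either in $\mathcal C^+$ or exponentially close to the stable branch. In both cases it goes on to the exit. The transmitted set is thus exactly $\mathcal C^+$, whose flux is that of the neck. This gives $R_1(1)=1-d/D$.

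Near the entrance, Lemma 1 gives $P=2h\sin(\theta/2)+O(h^3)$ on the stable branch, with derivatives. Hence $2B\psi\psi'=\zeta_u'+\zeta_l'+O(h^3)$.

The two edge rays through the entrance at relative depth $p$ meet the upper wall at horizontal offsets $\mp2Bp\psi+O(h^2)$. At the entrance $\zeta_u'=-A$ and $\zeta_l'=A\cos2\varphi$. The angles of these rays are therefore
$$\beta=\psi\pm\big[(1-p)\zeta_u'-p\zeta_l'\big]+O(h^3)=\psi\mp A\,(1-p+p\cos2\varphi)+O(h^3),$$
with $\psi$ evaluated at the entrance.

Let $z=1-\cos\beta$, and let $\langle\cdot\rangle$ be the average over $p$ and both signs. The formula for $R_1(1)$ says that $\langle z\rangle=R_*$ exactly. The expression for $\beta$ gives $z-R_*=O(h^3)$ and
$$\langle(z-R_*)^2\rangle=\tfrac23R_*A^2(1+\cos2\varphi+\cos^22\varphi)\,(1+O(h)).$$
Finally,
$$R_2(1)=\frac4\pi\Big\langle\int_0^\beta\sin^2\beta'\,d\beta'\Big\rangle=\frac4{3\pi}\Big\langle(2z)^{3/2}\big(1-\tfrac3{20}z+O(z^2)\big)\Big\rangle .$$
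Expanding about $z=R_*$ proves (i).

*Proof of (ii).* In (9) put $X=M/\lambda+MJ$, with $J$ bounded and $M$ a large constant. Then, with derivatives,
$$\bar J=J+O(1/M),\qquad\bar t=t+\mathrm{const}+J+O(1/M)+o(1).$$

By Lemma 3, the bijection (7) maps the annulus between the edge of $\mathcal C^+$ and a closed curve in this region onto the annulus between the edge of $\mathcal C^-$ and the image curve. Hence it maps the remainder of one cone onto the remainder of the other. These remainders have equal flux, so every essential curve meets its image.

Moser's theorem now gives an invariant curve $\Gamma$ with $X\approx M/\lambda$. By the preceding paragraph, a particle beyond $\Gamma$ on $\Sigma_1$ is beyond $\Gamma$ on every $\Sigma_j$. It is transmitted for every $L$.

The other particles that pass neck 1 have flux $O(\lambda^{-1}e^{-\pi^2/\lambda})$. By Lemma 3 applied backward, they entered exponentially close to the edge of $\mathcal C^+$, where $\cos\alpha\sim\beta_c$. Their weight carries the extra factor $\beta_c^{m-1}$. Since $e^{-\pi^2/\lambda}\sim e^{-\pi^2/h}$, this proves (ii).

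*Proof of (iii).* A particle that has passed neck 1 arrives at $\Sigma_1$ with $X_0>0$. Let $X_1,X_2,\dots$ be its later values under (9). It moves between necks 1 and 2 until the first positive value occurs. It is reflected exactly when the number of negative values before that one is odd.

Let $\Lambda_n$ be the area in $(t,X_0)$ of the set $\{X_0>0,\ X_1<0,\dots,X_n<0\}$. This sequence is nonincreasing, and the reflected area is
$$\Lambda=\sum_{n\text{ odd}}(\Lambda_n-\Lambda_{n+1}).$$
If $c=0$, then $\Lambda\le\Lambda_1=o(1)$ and we are done. Assume $c>0$.

We first show that the increments of $X$ become independent as $\lambda\to0$. Call a bounded graph $X(t)$ over a full period *flat* if $X',X''=o(1)$ and it carries a probability density $1+o(1)$. The initial lines $X_0=\mathrm{const}$ are flat.

Remove from a flat graph the points where $|\sin(2\pi t+\omega)|$ or $|\bar X|$ is below a small fixed threshold. Their probability tends to zero with the threshold. On the rest, (9) shows that $d\bar t/dt$ has size $1/\lambda$ and a bounded logarithmic derivative.

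Apart from end pieces of length $O(\lambda)$, the rest thus splits into intervals of length $O(\lambda)$, each mapped onto a full period. Each image is flat, because its slope, curvature and distortion are $O(\lambda)$. By induction, for fixed $n$, the sums $X_k-X_0$ with $k\le n$ converge jointly in law to a random walk $S_k$. Its steps are $c\cos2\pi t$ with $t$ uniform.

Consequently
$$\Lambda_n\to\int_0^\infty\Pr\Big(X_0+\max_{1\le k\le n}S_k<0\Big)dX_0=\mathbb EM_n-\mathbb EM_{n-1},$$
where $M_n=\max(0,S_1,\dots,S_n)$. The last equality uses $(-z)_+=z_+-z$ and the zero mean of the first step.

Kac's formula [15] states that $\mathbb EM_n=\sum_{k\le n}\mathbb E(S_k)_+/k$ for independent, identically distributed, integrable steps. The characteristic function of a step is $J_0(ck)$, so
$$\lim\Lambda_n=\frac{\mathbb E(S_n)_+}n=\frac c{\pi n}\int_0^\infty\frac{1-J_0(k)^n}{k^2}\,dk=O(n^{-1/2}).$$

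The remainder of the series for $\Lambda$ is bounded by the first omitted $\Lambda_n$, so we may pass to the limit term by term. Abel summation, with
$$\sum_{n\ge1}(-1)^{n-1}\frac{1-J_0^n}n=\log\frac2{1+J_0},$$
gives $\Lambda\to cI/\pi$.

The corresponding flux is $\Lambda e^{-\pi^2/\lambda}/(4B)$. We multiply by $\beta_c^{m-1}$, as in (ii), and divide by the incoming weight $2\pi DZ_m\sim2BZ_m$. This proves (iii). Sharpness for $L\ge2$ follows from monotonicity in $L$. ∎

**Remark.** For $|r|=\frac12$ the channel folds onto the channel of [1], which has one flat wall. The same proof applies to the folded channel, with $b/2$ and $h/2$ in place of $b$ and $h$. At $\varepsilon=0$ its inner equation is the one in the Appendix. So (ii) and (iii) hold with these replacements, and the new constant vanishes at most at isolated values of $b$.

## 5. Comparison with published numerical results

We have made no simulations. Ref. [2] gives power-law fits for $b=0.1$ and $L=2$. The table evaluates them, and the explicit terms of Theorem 2(i), at $a=10^{-3}$.

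| $r$ | Fit in [2] | Value of the fit | Theorem 2(i) |
|---|---|---|---|
| $1/4$ | $24.53\,a^{1.38}$ | $1.78\times10^{-3}$ | $1.58\times10^{-3}$ |
| $1/3$ | $47.46\,a^{1.46}$ | $1.98\times10^{-3}$ | $1.76\times10^{-3}$ |
| $1/2$ | $46.9\,a^{1.52}$ | $1.29\times10^{-3}$ | $1.20\times10^{-3}$ |

The fits lie about ten percent higher, and the order of the phases is the same. The maximum reported in [2] near $r=0.35$ agrees with the limit $1/3$.

For $r=0$, the order $a^2$ stated in [2] is the correct one for equilibrium injection, while the injection used there gives $a^3$. Theorem 1 holds for every fixed $b$, so for $r\ne0$ the $a^2$ law proposed in [3] for wide channels cannot persist as $a\to0$.

## 6. Conclusions

We have proved the small-amplitude reflectivity law for all phases and lengths, including the crossover at walls in phase. For dephased walls and equilibrium injection, the ratio $R/(1-R)$ equals $D/d-1$ up to an exponentially small term, however long the channel is. For almost every width and phase we have found the exact exponent of that term, and for $L=2$ its prefactor. The zeros of $\Theta$, and the prefactor for $L\to\infty$, remain undetermined.

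## Appendix: $\Theta(0,i)\ne0$

At $\varepsilon=0$, $\kappa=i$ and $U=0$ we have $\zeta_l/\varepsilon=0$, and (4) becomes $\delta^2\theta=iV/2$. With $V=4\tau^{-2}e^v$ this reads
$$\delta^2(v-2\log\tau)=2\tau^{-2}e^v.\tag{10}$$
The proof of Lemma 1 gives a solution $v^-=O(\tau^{-2})$ on the union of $\{\mathrm{Re}\,\tau\le20,\ |\mathrm{Im}\,\tau|\ge K\}$ and $\{\mathrm{Re}\,\tau\le-K\}$. It is real on the real axis, and $v^+(\tau)=v^-(-\tau)$.

Suppose $\Theta=0$. Then $\Delta_0=O(e^{-4\pi|\tau|})$, and (6) gives $s(\tau+1)-s(\tau)-1=O(\tau^2e^{-4\pi|\tau|})$. Solve this equation by (8) with the kernel $\cot\pi(z-\tau)+i$. The solution is $O(e^{-2\pi|\tau|})$. It differs from $s(\tau)-\tau$ by a periodic function that tends to zero, so $s(\tau)-\tau=O(e^{-2\pi|\tau|})$ as well. Hence
$$v^--v^+=O(|\tau|^{-1}e^{-2\pi|\tau|})$$
on the negative imaginary axis, and by conjugation on the positive one.

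Apply Cauchy's formula to the function equal to $v^-$ on the left half-plane and $v^+$ on the right, outside a large disk. It shows that $v^\pm$ have a common asymptotic series $\sum_{n\ge2}v_n\tau^{-n}$. Its coefficients are moments of the jump plus integrals over a circle. Therefore
$$|v_n|\le C\,(n-2)!\,(2\pi)^{-n}.\tag{11}$$

This series solves (10) formally. The formal solution is unique, and hence even. Put $\tau=i\xi$, $v=\sum_{k\ge1}\gamma_k\xi^{-2k}$ and $W=2\xi^{-2}e^v$. Since $\delta^2=-4\sin^2(\partial_\xi/2)$, equation (10) becomes
$$v''+2\xi^{-2}=\frac{(\partial_\xi/2)^2}{\sin^2(\partial_\xi/2)}W=W+\sum_{j\ge1}c_jW^{(2j)},\qquad c_j=\frac{2(2j-1)}{(2\pi)^{2j}}\sum_{n\ge1}n^{-2j}.$$
The coefficient of $\xi^{-2k-2}$ gives
$$[2k(2k+1)-2]\,\gamma_k=2c_k(2k+1)!+(\text{a polynomial in }\gamma_1,\dots,\gamma_{k-1}\text{ with nonnegative coefficients}).$$
By induction $\gamma_k\ge2c_k(2k-1)!\ge(2k)!\,(2\pi)^{-2k}$. This contradicts (11) for large $k$. ∎
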